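\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skewo}{skew}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Oo}{O}
\DeclareMathOperator{\Id}{Id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
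\newcommand{\II}{\mathrm{II}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Rs}{\R^{2\times2}_{\rm sym}}

\begin{document}
\begin{center}
\begin{Large}
Nonlinear plate theories for graphene\\ and other two-dimensional crystals
\end{Large}
\\[0.5cm]
Claude. Autonomous unpublished manuscript
\\[1cm]
\end{center}

\begin{abstract}
We obtain the plate theories of \emph{Kirchhoff} and \emph{von Kármán} as $\Gamma$-limits of nonlinear atomistic models of two-dimensional crystals, including \emph{monolayers} such as graphene. The interaction is a general many-body potential of finite range and may be prestressed. In the bulk we assume only phonon stability and Born stability; free edges require the site energy to be nonnegative and to control large deformations. The main step is to show that the two linear stability conditions hold if and only if the site energy is \emph{coercive up to a null Lagrangian}. For graphene with Brenner's potential the limit has the bending modulus predicted by Arroyo and Belytschko.
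\end{abstract}

\section{Introduction}

This paper concerns the passage from atomistic models of two-dimensional crystals to nonlinear plate theories. The main example is graphene. It is one atom thick, so there is no three-dimensional body whose dimension could be reduced, and yet it is routinely modelled as a Kirchhoff or von Kármán plate. We prove that both theories are $\Gamma$-limits of the atomistic energy.

For continuum bodies, these theories were derived from three-dimensional elasticity in \cite{FJM02,FJM06}. For atomistic films, membrane theories were obtained in \cite{FJ00,Sch08}, Kirchhoff's theory in \cite{Sch06}, and von Kármán's theory in \cite{BS22}, with dynamics in \cite{BuS24}. These plate results concern cubic lattices with at least two layers. Their energy is a sum over unit cubes, and near the reference state each term controls the squared distance of its cube from the rigid motions.

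Much less is known for monolayers. The continuum models used in practice rest on formal expansions such as the exponential Cauchy--Born rule \cite{AB02,AB04,LAH09}. There are $\Gamma$-limits for the membrane energy of the honeycomb lattice \cite{LDR13,Dav14} and for its \emph{linearized} bending energy \cite{DFP17}, and there is a linear stability theory for sheets and other objective structures \cite{SS22a,SS22b}. Davini, Favata and Paroni \cite{DFP19} derived a von Kármán model for graphene formally and left its justification by $\Gamma$-convergence open. To our knowledge, no nonlinear plate theory has so far been derived rigorously for graphene.

Two difficulties stand in the way. In a monolayer with bond and angle interactions, the resistance to bending comes from a prestress in the angles and sees only the mean curvature. A small saddle costs nothing to second order, so no patch of the lattice, however large, has a coercive energy. Moreover, realistic potentials are in general frustrated: the crystal is a stable equilibrium, but it does not minimize the energy of a single site.

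Our first result, Theorem~\ref{thm:coercive}, removes both difficulties. Suppose that the crystal has no soft phonons and is stable under uniform stretching and rolling. Then a frame indifferent discrete divergence can be added to the site energy so that the sum controls the squared distance from the rigid motions. The converse is also true. Near the reference state, the usual single-well assumption on cell energies is therefore \emph{equivalent} to linear stability, once larger cells and null Lagrangians are allowed.

We then derive Kirchhoff's theory in Theorem~\ref{thm:K} and von Kármán's theory in Theorem~\ref{thm:vK}. The lattice, the number of atoms per cell and the finite interaction range are arbitrary. For clamped sheets near the reference state nothing beyond linear stability is needed. For free sheets we need a sign condition, which excludes edge stresses, and a qualitative rigidity condition. We need no growth at infinity, no penalty on orientation reversal and no non-penetration term.

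In Theorem~\ref{thm:graphene} we verify the hypotheses for the honeycomb lattice and compute the bending modulus. This covers Brenner's potential and the bond, angle and dihedral energy of \cite{DFP17,DFP19}, with no approximation of the strain measures.

We close with some comments on the method. Discrete null Lagrangians were used in \cite{FT02,CDKM06} to prove the Cauchy--Born rule for cell energies that are already coercive. Lattice stability, on the other hand, has been used together with the implicit function theorem, as in \cite{EM07,BS16}, which does not give compactness for sequences of bounded energy. We connect the two by cancelling the prestress with one null Lagrangian, adding a discrete Gauss curvature, and localizing the Hessian with a cutoff. The last step is a Gårding inequality, and it is related to the factorization of strictly positive trigonometric polynomials \cite{Dri04}. The $\Gamma$-limits follow the scheme of \cite{FJM02,FJM06}, with a limiting strain that has non-affine components as in \cite{Sch06,BS22}. From \cite{BS22} we also take the observation that a small total energy keeps each single cell near its well, and the use of a local admissible class when there is no global lower bound.

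Section~\ref{sec:results} introduces the model and states the results. Section~\ref{sec:prep} collects tools on discrete strains, null Lagrangians and developable surfaces. The theorems are proved in Section~\ref{sec:proofs}.

\section{Models and Results}\label{sec:results}

\subsection{Atomic Model}

We identify $\R^2$ with $\R^2\times\{0\}$, write $x=(x',x_3)$, and extend $2\times2$ matrices by zeros when needed. The inclusion $\R^2\to\R^3$ is denoted by $I$. Let $A=(a_1,a_2)$ be a basis of $\R^2$, put $|A|=|\det A|$, and let $p_1=0,p_2,\dots,p_m\in\R^3$. The reference crystal is
\[ X(\ell,\alpha)=A\ell+p_\alpha,\qquad \ell\in\Z^2,\ \alpha\in\{1,\dots,m\}. \]
Deformations $y$ and displacements $z$ are maps $\Z^2\times\{1,\dots,m\}\to\R^3$. We write $\tau_\ell y=y(\cdot+\ell,\cdot)$, $\tau_i=\tau_{e_i}$ and $D_i=\tau_i-1$ for $i=1,2$.

For $r\ge1$ let $B_r=\{\ell:|\ell|_\infty\le r\}$ and $P_r=B_r\times\{1,\dots,m\}$. The distance of $y$ from the rigid motions on the patch $P_r$ is
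\[ \sigma_r(y)=\min_{R\in\SO(3),\,c\in\R^3}\Big(\sum_{P_r}|y-RX-c|^2\Big)^{1/2}. \]
A \emph{local function} of range $r$ is a function $F(y)$ that depends only on $y|_{P_r}$, is defined and $C^2$ on $\{\sigma_r<\delta\}$ for some $\delta>0$, and is invariant under $y\mapsto Ry+c$. Its translates $F_\ell=F\circ\tau_\ell$ are again local functions, because $\tau_\ell X=X+A\ell$. A \emph{null Lagrangian} is a function of the form
\begin{equation}\label{eq:null}
 N=\sum_{i=1}^2\big(J^i_{e_i}-J^i\big)
\end{equation}
with local functions $J^i$, which we normalize by $J^i(X)=0$. Every finite combination $\sum c_\ell F_\ell$ with $\sum c_\ell=0$ is a null Lagrangian.

The energy of a deformation is a sum of terms $V_\ell(y)=V(\tau_\ell y)$. We assume throughout that the \emph{site energy} $V$ takes values in $(-\infty,\infty]$, depends only on $y|_{P_r}$, is invariant under rigid motions, is $C^2$ near $X$, and satisfies $V(X)=0$. In general $V'(X)\ne0$.

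\subsection{Stability and Coercivity}

A \emph{Bloch wave} is a complex displacement $z(\ell,\alpha)=e^{ik\cdot\ell}\xi_\alpha$. Our first condition says that the dynamical matrix is positive definite away from the centre of the Brillouin zone.
\begin{itemize}
\item[{\bf (P)}] $V''(X)[z,\bar z]>0$ for every Bloch wave $z\ne0$ with $k\in\R^2\setminus2\pi\Z^2$.
\end{itemize}

The second condition concerns uniform deformations. For $K=\kappa\,\nu\otimes\nu$ with $\kappa\ne0$ and a unit vector $\nu\in\R^2$, the map
\[ \Phi_K(x)=(x\cdot\nu^\perp)\nu^\perp+(\tfrac1\kappa-x_3)\sin(\kappa x\cdot\nu)\,\nu+\big(\tfrac1\kappa-(\tfrac1\kappa-x_3)\cos(\kappa x\cdot\nu)\big)e_3 \]
rolls the plane onto a cylinder. It extends analytically to $\kappa=0$ with $\Phi_0={\rm id}$. Given a strain $G\in\Rs$ and shifts $q=(q_\alpha)\in(\R^3)^m$, always with $q_1=0$, let
\[ y^{G,K,q}=\Phi_K(X+GX'+q_\alpha). \]
Each translate of $y^{G,K,q}$ is a rigid image of it. So all cells have the same energy, and null Lagrangians vanish. The derivative of $y^{tG,tK,tq}$ at $t=0$ is
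\begin{equation}\label{eq:modes}
 z^{G,K,q}=GX'-X_3KX'+\tfrac12K[X',X']e_3+q_\alpha ,
\end{equation}
and we use \eqref{eq:modes} for all $K\in\Rs$. Born's stability condition reads as follows.
\begin{itemize}
\item[{\bf (B)}] For all $(G,K,q)\ne0$ with $\det K=0$ there is $\cQ(G,K,q)>0$ such that
\[ V(y^{tG,tK,tq})=\tfrac12t^2\cQ(G,K,q)+o(t^2)\quad\text{as }t\to0. \]
\end{itemize}
The absence of a linear term means that the crystal is an equilibrium with no macroscopic stress or moment.

\begin{theorem}\label{thm:coercive}
Conditions {\bf (P)} and {\bf (B)} hold if and only if there are $\rho\ge r$, constants $c_0,\delta_0>0$ and a null Lagrangian $N$ such that $\tilde V=V+N$ has range $\rho$ and
\begin{equation}\label{eq:coercive}
 \tilde V(y)\ge c_0\,\sigma_\rho(y)^2\qquad\text{whenever }\sigma_\rho(y)<\delta_0 .
\end{equation}
\end{theorem}

Sheets with free edges require a further assumption.
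\begin{itemize}
\item[{\bf (R)}] $V\ge0$, and for every $\delta>0$ there are $\eta>0$ and $M\in\N$ such that $\sigma_1(y)\le\delta$ whenever $V_\ell(y)\le\eta$ for all $\ell\in B_M$.
\end{itemize}
This condition is purely qualitative. It allows $V$ to be bounded and $\Oo(3)$-invariant.

\subsection{Rescaling and Convergence of Deformations}

Let $S\subset\R^2$ be a bounded connected Lipschitz domain and $\Lambda_\eps=\{\ell\in\Z^2:\eps A\ell\in S\}$. The energy of a \emph{free} sheet $y\colon\Lambda_\eps\times\{1,\dots,m\}\to\R^3$ is
\[ E_\eps(y)=\sum_{\ell\,:\,\ell+B_r\subset\Lambda_\eps}V_\ell(y). \]
A \emph{clamped} sheet is a deformation of the whole lattice with $y(\ell,\cdot)=X(\ell,\cdot)$ for $\ell\notin\Lambda_\eps$. Its energy is
\[ E^{\rm cl}_\eps(y)=\begin{cases}\sum_{\ell\in\Z^2}V_\ell(y)&\text{if }\sigma_1(\tau_\ell y)\le\delta\text{ for all }\ell,\\ \infty&\text{otherwise,}\end{cases} \]
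where $\delta>0$ is small and independent of $\eps$.

Split each cell $\eps A(\ell+[0,1)^2)$ into two triangles in a fixed way. For a deformation $y_\eps$, let $\hat y_\eps$ be the piecewise affine map with $\hat y_\eps(\eps A\ell)=\eps y_\eps(\ell,1)$. For free sheets we set it to zero on triangles with a vertex outside $S$. The von Kármán displacements $u_\eps$ and $v_\eps$ are defined by
\[ \hat y_\eps(x)=x+\eps^2u_\eps(x)+\eps v_\eps(x)e_3,\qquad u_\eps(x)\in\R^2 . \]

\subsection{The $\Gamma$-convergence results}

Assume {\bf (P)} and {\bf (B)}. Let $F=\tilde V$, or let $F=V$ if $V\ge0$. Then $F'(X)=0$, and we define the quadratic form
\begin{equation}\label{eq:Q2}
 Q_2(G,K)=\frac1{|A|}\min_qF''(X)[z^{G,K,q},z^{G,K,q}],\qquad G,K\in\Rs .
\end{equation}
For $\det K=0$ this equals $|A|^{-1}\min_q\cQ(G,K,q)$, since $F=V$ on uniform deformations. Different choices of $F$ thus give forms whose difference vanishes on $\{\det K=0\}$, and so is a multiple of $\det K$. In particular,
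\[ Q_{\rm b}(K)=\min_GQ_2(G,K),\qquad\det K=0, \]
is determined by the energy of wide tubes, and $Q_{\rm b}(K)\ge c|K|^2$.

Let $W^{2,2}_{\rm iso}(S)$ be the set of $y\in W^{2,2}(S;\R^3)$ with $\nabla y^T\nabla y=\Id$. We write $n=\partial_1y\times\partial_2y$ and $\II=n\cdot\nabla^2y$.

\begin{theorem}\label{thm:K}
Assume {\bf (P)}, {\bf (B)} and {\bf (R)}. Then $E_\eps\stackrel{\Gamma}{\longrightarrow}E_{\rm K}$, where
\[ E_{\rm K}(y)=\frac12\int_SQ_{\rm b}(\II)\,dx\quad\text{for }y\in W^{2,2}_{\rm iso}(S), \]
and $E_{\rm K}=\infty$ otherwise. In detail:
\begin{itemize}
\item[{\rm (i)}] If $E_\eps(y_\eps)\le C$, then after translations a subsequence of $\hat y_\eps$ converges in measure on $S$ to some $y\in W^{2,2}_{\rm iso}(S)$.
\item[{\rm (ii)}] If $\hat y_\eps\to y$ in measure, then $\liminf E_\eps(y_\eps)\ge E_{\rm K}(y)$.
\item[{\rm (iii)}] For each $y\in W^{2,2}_{\rm iso}(S)$ there are $y_\eps$ with $\hat y_\eps\to y$ in measure and $E_\eps(y_\eps)\to E_{\rm K}(y)$.
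\end{itemize}
\end{theorem}

At the next energy scale the limit is
\[ E_{\rm vK}(u,v)=\frac12\int_SQ_2\big(\sym\nabla u+\tfrac12\nabla v\otimes\nabla v,\ \nabla^2v\big)\,dx . \]

\begin{theorem}\label{thm:vK}
Assume {\bf (P)} and {\bf (B)}.

{\rm a)} Let $\delta>0$ be sufficiently small. With respect to convergence of $(u_\eps,v_\eps)$ in $L^2(S)$, the functionals $\eps^{-2}E^{\rm cl}_\eps$ $\Gamma$-converge to $E_{\rm vK}$ on $W^{1,2}_0(S;\R^2)\times W^{2,2}_0(S)$, and to $\infty$ elsewhere. Sequences with $E^{\rm cl}_\eps(y_\eps)\le C\eps^2$ are precompact. If {\bf (R)} holds, the constraint $\sigma_1(\tau_\ell y)\le\delta$ may be omitted.

{\rm b)} Assume in addition {\bf (R)} and that $V''(X)[z^{G,K,q},z^{G,K,q}]>0$ for all $(G,K,q)\ne0$. Take $F=V$ in \eqref{eq:Q2}. With respect to convergence in $L^2_{\rm loc}(S)$, the functionals $\eps^{-2}E_\eps$ $\Gamma$-converge to $E_{\rm vK}$ on $W^{1,2}(S;\R^2)\times W^{2,2}(S)$, and to $\infty$ elsewhere. Sequences with $E_\eps(y_\eps)\le C\eps^2$ are precompact up to rigid motions of $y_\eps$.
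\end{theorem}

\begin{remark}
\begin{enumerate}
\item In a) the choice of $F$ does not matter, since $\int_S\det\nabla^2v=0$ on $W_0^{2,2}(S)$.

\item The proof of a) gives $c\sum_\ell\sigma_1(\tau_\ell y)^2\le E^{\rm cl}_\eps(y)$, and hence $\|v_\eps\|_{L^2}^2\le C\eps^{-2}E_\eps^{\rm cl}(y)$. So for $f\in L^2(S)$ the minimizers of $\eps^{-2}E^{\rm cl}_\eps-\int_Sfv_\eps$ converge, along subsequences, to minimizers of $E_{\rm vK}-\int_Sfv$. They satisfy $\sigma_1(\tau_\ell y)\le C\eps$ and are thus local minimizers without the constraint.

\item For free sheets some hypothesis on the edge is unavoidable, because a null Lagrangian changes $E_\eps$ by a boundary term. Take $J^1=|D_1y(0,1)|^2-|a_1|^2$, $J^2=0$, and a parallelogram with sides along $a_1,a_2$. Moving the last column of atoms slightly then lowers the energy by $c/\eps$. On the other hand, every linearly stable $V$ has an equivalent form to which Theorems~\ref{thm:K} and \ref{thm:vK}b) apply: extend $\tilde V$ by a positive constant, or by $\infty$, outside $\{\sigma_\rho<\delta_0\}$.

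\item Films with a fixed number of layers are two-dimensional crystals in our sense. For them the theorems extend \cite{Sch06,BS22} to general lattices and interactions. We do not treat a diverging number of layers. Also, interaction partners are determined by the reference lattice, so contact between distant parts of the sheet is not modelled.
\end{enumerate}
\end{remark}

\subsection{Graphene}

Let $d_1,d_2,d_3\in\R^2$ have length $d$ and sum zero, and put $\mathbf d=(d_1,d_2,d_3)$. The honeycomb lattice has $m=2$, $p_2=d_3$, $a_i=d_i-d_3$ and $|A|=\frac{3\sqrt3}2d^2$. An atom together with its three neighbours is called a \emph{star}. Let $\mathbf b^\alpha(y)\in(\R^3)^3$ be the bond vectors issuing from the atom $(0,\alpha)$, so that $\mathbf b^1(X)=\mathbf d$ and $\mathbf b^2(X)=-\mathbf d$. We consider
\begin{equation}\label{eq:honey}
 V(y)=W(\mathbf b^1(y))+W(\mathbf b^2(y))+V^{\rm add}(y).
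\end{equation}
Here $V^{\rm add}\ge0$ is any further site energy, for instance a dihedral term. The function $W\colon(\R^3)^3\to[0,\infty]$ is invariant under $\Oo(3)$ and under permutations of the bonds, is $C^2$ near $\mathbf d$, and satisfies
\begin{equation}\label{eq:W}
 W(\mathbf d)=0,\qquad W(\mathbf b)\ge c\min\{\dist^2(\mathbf b,\Oo(3)\mathbf d),1\}.
\end{equation}

\begin{theorem}\label{thm:graphene}
The energy \eqref{eq:honey} satisfies {\bf (P)}, {\bf (B)} and {\bf (R)}. The additional hypothesis of Theorem~\ref{thm:vK}{\rm b)} holds if $(V^{\rm add})''(X)$ is positive on $z^{0,K,0}$ for all trace-free $K\neq0$. If $V^{\rm add}=0$, then with $F=V$
\[ Q_2(G,K)=Q_2(G,0)+\kappa_{\rm b}(\tr K)^2,\qquad E_{\rm K}(y)=\frac{\kappa_{\rm b}}2\int_S|\II|^2\,dx, \]
where
\[ \kappa_{\rm b}=\frac{d^2}{12\sqrt3}\,c_\perp>0,\qquad c_\perp=\frac{{\rm d}^2}{{\rm d}t^2}\Big|_{t=0}W(d_1+te_3,d_2+te_3,d_3+te_3). \]
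If $W$ is given near $\mathbf d$ by a symmetric $C^2$ function $\hat W$ of the bond lengths $l_i$ and the opposite bond angles $\theta_i$, then $\kappa_{\rm b}=-\frac12\,\partial\hat W/\partial\theta_1$, evaluated at $l_i=d$, $\theta_i=\frac{2\pi}3$.
\end{theorem}

By reflection symmetry, the Hessian of $W$ at $\mathbf d$ splits into a planar and a normal part. So the bound in \eqref{eq:W} holds near $\mathbf d$ as soon as $\mathbf d$ is a nondegenerate minimum among planar stars and $\partial\hat W/\partial\theta_1<0$.

\begin{example}
The model of \cite{DFP17,DFP19}, before its strain measures are expanded, has
\[ \hat W=\sum_{i=1}^3\Big(\tfrac14k^l(l_i-d)^2+\tau_0(\theta_i-\tfrac{2\pi}3)+\tfrac12k^\theta(\theta_i-\tfrac{2\pi}3)^2\Big) \]
with $k^l,k^\theta>0$ and an angular prestress $\tau_0<0$, together with nonnegative dihedral terms. Put $W=\infty$ if some $l_i$ vanishes. Since $\theta_1+\theta_2+\theta_3\le2\pi$ for any three vectors, \eqref{eq:W} holds globally. Without dihedral terms, $\kappa_{\rm b}=-\tau_0/2$, in agreement with the linear result of \cite{DFP17}.
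\end{example}

\begin{example}
Near the graphene lattice, Brenner's potential \cite{Bre90} is, up to a constant,
\[ \hat W=\tfrac12\sum_i\big(V_R(l_i)-\mathsf B_iV_A(l_i)\big),\qquad \mathsf B_i=\Big(1+\sum_{j\ne i}\gamma(\theta_j)\Big)^{-1/2}. \]
For his second set of parameters, with energies in eV and lengths in \AA,
\begin{gather*}
 V_R=\frac{6\,\chi^{\mathsf s}}{\mathsf s-1},\qquad V_A=\frac{6\,\mathsf s\chi}{\mathsf s-1},\qquad \chi=e^{-2.1\sqrt{2/\mathsf s}\,(l-1.39)},\qquad\mathsf s=1.22,\\
 \gamma(\theta)=0.00020813\Big(1+\frac{330^2}{3.5^2}-\frac{330^2}{3.5^2+(1+\cos\theta)^2}\Big).
\end{gather*}
The minimum over the lengths is nondegenerate and equals $-3\sum_i(1+\sum_{j\ne i}\gamma(\theta_j))^{-p}$, where $p=\frac{\mathsf s}{2(\mathsf s-1)}\approx2.77$. On $\{\sum\theta_i=2\pi\}$, its second variation at $\theta_i=\frac{2\pi}3$ is a positive multiple of $2\gamma''(1+2\gamma)-(p+1)\gamma'^2$. There $\gamma\approx0.037$, $\gamma'\approx-0.126$ and $\gamma''\approx0.273$. Hence this expression exceeds $0.5$, and $\partial\hat W/\partial\theta_1<0$.

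We keep the potential near $\Oo(3)\mathbf d$ and extend it by a positive constant or by $\infty$. Then \eqref{eq:W} holds, and
\[ \kappa_{\rm b}=\tfrac12V_A(d)\,\frac{\partial\mathsf B_2}{\partial\theta_1}\approx0.80\ {\rm eV}. \]
This is the formula of Arroyo and Belytschko \cite{AB04}.
\end{example}

\section{Preparations}\label{sec:prep}

\subsection{Discrete Strains}

Let $\cR=\{c+\Omega X:c\in\R^3,\ \Omega^T=-\Omega\}$ be the space of infinitesimal rigid motions. It is invariant under all $\tau_\ell$, and its elements are determined by their values at three non-collinear atoms. Fix a range $\rho\ge1$. Let $\cN$ be the orthogonal complement of $\cR|_{P_\rho}$, and let $\pi z\in\cN$ be the orthogonal projection of $z|_{P_\rho}$.

The rigid images of $X|_{P_\rho}$ form a submanifold with normal space $\cN$ at $X$. By the tubular neighbourhood theorem, every $y$ with small $\sigma_\rho(y)$ has a unique representation
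\begin{equation}\label{eq:slice}
 y=R(y)\big(X+s(y)\big)+c(y)\ \text{ on }P_\rho,\qquad s(y)\in\cN,\quad|s(y)|=\sigma_\rho(y).
\end{equation}
The \emph{strain} $s$ is smooth and invariant under rigid motions, and $s'(X)=\pi$. A local function $F$ of range $\rho$ satisfies $F(y)=F(X+s(y))$. If $F(X)=0$ and $F'(X)=0$, it follows that
\begin{equation}\label{eq:taylor}
 F''(X)[z,z]=F''(X)[\pi z,\pi z],\qquad F(y)=\tfrac12F''(X)[s(y),s(y)]+o(|s(y)|^2).
\end{equation}
Adjacent patches share non-collinear atoms, so their optimal rigid motions can be compared. This gives
\begin{equation}\label{eq:chain}
 \sigma_\rho(y)\le C\max_{\ell\in B_\rho}\sigma_1(\tau_\ell y).
\end{equation}
For $w\in\R^2$ we abbreviate $\Omega(w)=e_3\otimes w-w\otimes e_3$.

\begin{lemma}\label{lem:hom}
The space $\cH=\{z:D_1z,D_2z\in\cR\}$ consists of the sums of an element of $\cR$ and a mode $z^{G,K,q}$. Moreover, $\pi z^{G,K,q}=0$ only if $(G,K,q)=0$.
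\end{lemma}

\begin{proof}
The difference $D_iz^{G,K,q}-\Omega(Ka_i)X$ is constant, so the modes lie in $\cH$. Conversely, let $D_iz=c_i+\Omega_iX$. From $D_1D_2z=D_2D_1z$ we get $\Omega_1a_2=\Omega_2a_1$. By skew symmetry this vector is orthogonal to $a_1$ and $a_2$. Hence $\Omega_i=\Omega(Ka_i)$ for a symmetric $K$.

After subtracting $z^{0,K,0}$, the $D_iz$ are constant, so that $z=LA\ell+\tilde q_\alpha$ with $L\in\R^{3\times2}$. Write $L=G+\Omega I$ with $G\in\Rs$ and $\Omega$ skew. Then
\begin{equation}\label{eq:affine}
 LA\ell=GX'+\Omega X-(Gp_\alpha'+\Omega p_\alpha),
\end{equation}
which gives the required form.

For $z=z^{G,K,q}$ we have
\begin{equation}\label{eq:readoff}
 D_iD_jz(\ell,1)=K[a_i,a_j]e_3,\qquad a_i\cdot D_jz(\ell,1)+a_j\cdot D_iz(\ell',1)=2G[a_i,a_j]
\end{equation}
for all $\ell,\ell'$, and both left-hand sides vanish on $\cR$. So $\pi z=0$ forces $G=K=0$. Then $z$ is rigid on $P_\rho$ and vanishes on the first sublattice, whence $q=0$.
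\end{proof}

Next we describe which fields $t\colon\Z^2\to\cN$ are strains of a displacement. Let $\pi^i$ denote restriction to $P_\rho\cap(P_\rho+e_i)$, followed by the orthogonal projection onto the complement of $\cR$ there. Put
\[ (\cC t)(\ell)=\Big(\pi^i\big[\tau_i^{-1}t(\ell+e_i)-t(\ell)\big]\Big)_{i=1,2}, \]
where $\tau_i^{-1}t(\ell+e_i)$ is the function $t(\ell+e_i)$ on $P_\rho$, moved to $P_\rho+e_i$. The symbol of $\cC$ is defined by $\cC(e^{ik\cdot\ell}\hat t)=e^{ik\cdot\ell}\,\hat\cC(k)\hat t$ for $\hat t\in\cN\otimes\C$. It is continuous and periodic in $k$.

\begin{lemma}\label{lem:compat}
We have $\cC t=0$ if and only if $t(\ell)=\pi\tau_\ell z$ for some displacement $z$. Furthermore, $\ker\hat\cC(0)=\pi\cH\otimes\C$. For $k\notin2\pi\Z^2$, every element of $\ker\hat\cC(k)$ is of the form $\pi z$ with a Bloch wave $z$ of wave vector $k$.
\end{lemma}

\begin{proof}
Clearly $\cC$ annihilates $\ell\mapsto\pi\tau_\ell z$. Let $\cC t=0$, and let $z_\ell$ be $t(\ell)$ moved to $P_\rho+\ell$. For neighbours $\ell,\ell'$, the difference $z_\ell-z_{\ell'}$ agrees on the overlap with a unique $\mathfrak r_{\ell\ell'}\in\cR$. The four patches around a unit square share non-collinear atoms, so the $\mathfrak r_{\ell\ell'}$ sum to zero around the square. Hence $\mathfrak r_{\ell\ell'}=\mathfrak r_\ell-\mathfrak r_{\ell'}$ with $\mathfrak r_\ell\in\cR$. The functions $z_\ell-\mathfrak r_\ell$ then fit together to the required $z$. Similarly, $\pi\tau_\ell z=0$ for all $\ell$ only if $z\in\cR$.

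Now let $\hat\cC(k)\hat t=0$ and choose a complex $z$ with $\pi\tau_\ell z=e^{ik\cdot\ell}\hat t$. Then $(\tau_j-e^{ik_j})z\in\cR\otimes\C$ for $j=1,2$. For $k=0$ this says $z\in\cH\otimes\C$.

Otherwise suppose, say, that $e^{ik_1}\ne1$. Since $D_1^2=0$ on $\cR$, the operator $\tau_1-e^{ik_1}$ is invertible on $\cR\otimes\C$. Subtracting a rigid motion, we may assume $\tau_1z=e^{ik_1}z$. Then $(\tau_2-e^{ik_2})z$ lies in $\cR\otimes\C$ and is annihilated by $\tau_1-e^{ik_1}$. So it vanishes, and $z$ is a Bloch wave.
\end{proof}

\subsection{Null Lagrangians}

We need two kinds of null Lagrangians. The first cancels a prestress and the second is a discrete Gauss curvature.

\begin{lemma}\label{lem:null}
{\rm a)} If $V'(X)$ vanishes on $\cH$, there is a null Lagrangian $N_0$ with $N_0'(X)=V'(X)$.

{\rm b)} There is a null Lagrangian $N_1$ such that $z\mapsto N_1(X+z)$ is a quadratic form and $N_1(X+z^{G,K,q})=|A|^2\det K$.
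\end{lemma}

\begin{proof}
a) Let $\mathcal F$ be the space of linear functionals that depend on finitely many values of $z$. Its algebraic dual is the space of all displacements. Let $\mathcal M\subset\mathcal F$ consist of the functionals vanishing on $\cR$. Its annihilator is $\cR$. Therefore the annihilator of
\[ \mathcal M_0=\{\lambda_1\circ D_1+\lambda_2\circ D_2:\lambda_i\in\mathcal M\} \]
is $\cH$. A subspace of a vector space equals its double annihilator, so $V'(X)=\sum_i\lambda_i\circ D_i$ with $\lambda_i\in\mathcal M$. Choose $\rho$ so large that the $\lambda_i$ depend only on $P_\rho$, and put $J^i=\lambda_i\circ s$. Then $(J^i)'(X)=\lambda_i\circ\pi=\lambda_i$, and \eqref{eq:null} defines $N_0$.

b) With $f=D_1y(\cdot,1)$ and $g=D_2y(\cdot,1)$, put
\[ N_1(y)=\big(f(0)-f(-e_1)\big)\cdot\big(g(0)-g(-e_2)\big)-\big(f(e_2)-f(0)\big)\cdot\big(g(e_1)-g(0)\big). \]
Each product $f(\ell)\cdot g(\ell')$ is a local function, and up to translation it depends only on $\ell'-\ell$. In both terms of $N_1$, the differences $0$ and $e_1-e_2$ occur with a plus sign, and $e_1$ and $-e_2$ occur with a minus sign. So $N_1$ is a null Lagrangian. All four factors are second differences, which vanish on $X$. The formula follows from \eqref{eq:readoff}.
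\end{proof}

\subsection{Strains on Developable Surfaces}

We use the following known facts about $y\in W^{2,2}_{\rm iso}(S)$. First, $\nabla^2y=n\otimes\II$ and $\det\II=0$ almost everywhere \cite{FJM06}. Second, $\nabla y$ is continuous, and the relatively closed set $S'$ of points near which $\nabla y$ is not constant is a disjoint union of \emph{rulings}. These are open segments in $S$, with both endpoints on $\partial S$, on which $\nabla y$ is constant \cite{Pak04,MP05,Hor11}.

The next lemma is needed only if $Q_2$ couples stretching and bending. For smooth $y$, such strains were constructed along the rulings in \cite{Sch07}; see also \cite{HNV14}. We argue by duality and need no smoothness.

\begin{lemma}\label{lem:dev}
Let $y\in W^{2,2}_{\rm iso}(S)$, and let $G\in L^2(S;\Rs)$ vanish almost everywhere on $\{\II=0\}$. Then $G$ is an $L^2$ limit of strains $\sym(\nabla y^T\nabla g)$ with $g\in C_c^\infty(\R^2;\R^3)$.
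\end{lemma}

\begin{proof}
Let $T\in L^2(S;\Rs)$ be orthogonal to all these strains, and hence to those with $g\in W^{1,2}(S;\R^3)$. It suffices to show that $T=0$ almost everywhere on $\{\II\ne0\}$.

For $g=\nabla y\,\varphi'+\varphi_3n$ with smooth $\varphi$, we have $\nabla y^T\nabla g=\nabla\varphi'-\varphi_3\II$. Thus $T:\II=0$, and the extension of $T$ by zero is divergence free in $\R^2$. So $T=\cof\nabla^2\psi$ with $\psi\in W^{2,2}_{\rm loc}(\R^2)$. On the finitely many components of $\R^2\setminus\bar S$, the function $\psi$ equals affine functions $\mathsf a_0,\dots,\mathsf a_N$. As $S$ is Lipschitz, there are smooth $\psi_k\to\psi$ in $W^{2,2}(S)$, and so uniformly, which equal $\mathsf a_j$ near the corresponding part of $\partial S$.

Outside $S'$ we have $\II=0$. Fix a point of $S'$ and choose coordinates in which it is the origin and its ruling is vertical. For small $t_0$ let $\Theta=\{|t|\le t_0:(t,0)\in S'\}$. Rulings do not cross. Hence the ruling through $(t,0)$ has a direction $\mathsf d(t)=(\beta(t),1)$ with $\beta$ Lipschitz on $\Theta$, and these rulings cover a neighbourhood of the origin in $S'$. Countably many such families cover $S'$.

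Parametrize the family by $\Psi(t,h)=(t+h\beta(t),h)$, where $h$ ranges over an open interval $I_t$. This map is Lipschitz and injective, with Jacobian $\mathcal J=1+h\beta'(t)$. The rulings keep their order, so $\mathcal J(t,\cdot)\ge0$ on $I_t$ for almost every $t$. Since $\mathcal J(t,\cdot)$ is affine and $\mathcal J(t,0)=1$, it is positive on $I_t$. By the area formula, $\Psi$ and its inverse preserve null sets. Moreover, a sequence that converges in $L^2(S)$ has a subsequence that converges in $L^2(I_t,\mathcal J\,dh)$ on almost every ruling.

Apply this to smooth approximations of $\nabla y$ in $W^{1,2}$. As $\nabla y$ is constant on rulings, we obtain $\II\,\mathsf d=0$. Thus $\II=\kappa\,\mathsf d^\perp\otimes\mathsf d^\perp$ almost everywhere, and $|\partial_1n|=|\kappa||\mathsf d|$.

The classical derivative $\partial_1n$ exists almost everywhere. Differentiating $n(\Psi(t,h))=n(t,0)$ along $\Theta$, we see that $\mathcal J\,\partial_1n\circ\Psi$ does not depend on $h$. Therefore
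\[ |\kappa|\circ\Psi(t,h)=\kappa_0(t)/\mathcal J(t,h)\quad\text{for almost every }(t,h). \]
Only rulings with $\kappa_0(t)\ne0$ contribute to $\{\II\neq0\}$. Almost all of them have the following two properties. First, $\int_{I_t}\mathcal J^{-1}\,dh<\infty$ because $\II\in L^2$, so $\mathcal J(t,\cdot)$ is bounded below on $I_t$. Second, $T:\II=\kappa\nabla^2\psi[\mathsf d,\mathsf d]$ gives $\nabla^2\psi[\mathsf d,\mathsf d]=0$ almost everywhere on the ruling.

Along a subsequence, the second derivative of $\psi_k\circ\Psi(t,\cdot)$ therefore tends to zero in $L^2(I_t)$ for almost every such $t$. Near an endpoint of the ruling, $\psi_k$ equals some $\mathsf a_j$ that does not depend on $k$. Hence $\psi=\mathsf a_j$ on the whole ruling. So $\{\II\ne0\}$ is contained, up to a null set, in $\bigcup_j\{\psi=\mathsf a_j\}$, where $\nabla^2\psi=0$ almost everywhere.
\end{proof}

\section{Proofs}\label{sec:proofs}

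\subsection{Coercivity}

\begin{proof}[Proof of Theorem~\ref{thm:coercive}]
Null Lagrangians vanish on the uniform deformations. Their Hessians at $X$ vanish on pairs $(z,\bar z)$ of Bloch waves, since $\tau_jz=e^{ik_j}z$. So adding a null Lagrangian affects neither {\bf (P)} nor {\bf (B)}.

Suppose that \eqref{eq:coercive} holds. Then $\tilde V'(X)=0$ and $\tilde V''(X)[z,\bar z]\ge2c_0|\pi z|^2$. Lemma~\ref{lem:hom} gives {\bf (B)}. A Bloch wave with $\pi z=0$ has vanishing second differences, so $(e^{ik_j}-1)^2\xi=0$ for $j=1,2$. This gives {\bf (P)}.

Now assume {\bf (P)} and {\bf (B)}.

\emph{Step 1: Uniform modes.} The functional $V'(X)$ vanishes on $\cR$ by invariance, and on $z^{G,K,q}$ with $\det K=0$ by {\bf (B)}. Such $K$ span $\Rs$, so $V'(X)$ vanishes on $\cH$. With $N_0$ from Lemma~\ref{lem:null}, the function $V-N_0$ has a critical point at $X$. Its Hessian on $z^{G,K,q}$ equals $\cQ(G,K,q)$ when $\det K=0$.

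We use Finsler's lemma \cite{Fin37}: if $f_1,f_2$ are quadratic forms on a finite-dimensional real space and $f_1>0$ on $\{f_2=0\}\setminus\{0\}$, then $f_1+\lambda f_2$ is positive definite for some $\lambda\in\R$. Hence there is $\lambda$ such that
\[ V^1=V-N_0+\lambda N_1 \]
has a critical point at $X$ and a Hessian $Q$ that is positive on all modes $z^{G,K,q}\ne0$. Let $r_1$ be a common range of $V^1$ and of the local functions that define $N_0$ and $N_1$. In Steps 2 and 3 we use $\pi$, $\cN$ and $\cC$ with the range $r_1$. By \eqref{eq:taylor}, $Q$ can be regarded as a form on $\cN$.

\emph{Step 2: Arbitrary strain fields.} By Step 1, {\bf (P)} and Lemma~\ref{lem:compat}, the Hermitian extension of $Q$ is positive definite on $\ker\hat\cC(k)$ for every $k$. It follows that there are $\Lambda,c>0$ with
\[ Q(\hat t)+\Lambda|\hat\cC(k)\hat t|^2\ge c|\hat t|^2\qquad\text{for all }k\text{ and }\hat t. \]
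Otherwise we would find $k_j\to k$ and unit vectors $\hat t_j\to\hat t$ with $Q(\hat t_j)+j|\hat\cC(k_j)\hat t_j|^2\le1/j$. Then $\hat\cC(k)\hat t=0$ and $Q(\hat t)\le0$, which is impossible. By Plancherel's theorem, every finitely supported $t\colon\Z^2\to\cN$ satisfies
\begin{equation}\label{eq:planch}
 \sum_\ell\big(Q(t(\ell))+\Lambda|\cC t(\ell)|^2\big)\ge c\sum_\ell|t(\ell)|^2 .
\end{equation}

\emph{Step 3: Localization.} Let $\chi(\ell)=(1-|\ell|_\infty/M)_+$, and for any displacement $z$ put $t(\ell)=\chi(\ell)\pi\tau_\ell z$. Since $\cC$ annihilates $\ell\mapsto\pi\tau_\ell z$,
\[ \cC t(\ell)=\big(D_i\chi(\ell)\,\pi^i\pi\tau_\ell z\big)_{i=1,2}. \]
This vanishes outside $B_M$, and its squared norm is at most $2M^{-2}|\pi\tau_\ell z|^2$. So \eqref{eq:planch} gives
\begin{equation}\label{eq:garding}
 \sum_{\ell\in B_M}\chi(\ell)^2Q(\pi\tau_\ell z)\ge\sum_{\ell\in B_M}\mu(\ell)|\pi\tau_\ell z|^2,\qquad\mu=c\chi^2-2\Lambda M^{-2}.
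\end{equation}
The weight $\mu$ is negative near the boundary of $B_M$, but its mean $\bar\mu$ over $B_M$ is positive for large $M$. Fix such an $M$ and define
\begin{equation}\label{eq:Vtilde}
 \tilde V=\Big(\sum_{B_M}\chi^2\Big)^{-1}\sum_{\ell\in B_M}\Big(\chi(\ell)^2V^1_\ell+\tfrac12\big(\bar\mu-\mu(\ell)\big)\,\sigma_{r_1}^2\circ\tau_\ell\Big).
\end{equation}
The function $\sigma_{r_1}^2=|s|^2$ is local. The weights of the translates of $V^1$ sum to one, and those of $\sigma_{r_1}^2$ sum to zero. Hence $\tilde V-V$ is a null Lagrangian. Both $\tilde V$ and the associated functions $J^i$ have range $\rho=r_1+M$.

We have $\tilde V(X)=0$ and $\tilde V'(X)=0$. By \eqref{eq:garding},
\[ \tilde V''(X)[z,z]\ge\Big(\sum_{B_M}\chi^2\Big)^{-1}\bar\mu\sum_{\ell\in B_M}|\pi\tau_\ell z|^2 . \]
The right-hand side vanishes only if $z$ agrees on $P_\rho$ with an element of $\cR$. Now \eqref{eq:coercive} follows from \eqref{eq:taylor} for the range $\rho$.
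\end{proof}

\begin{remark}\label{rmk:quadratic}
After decreasing $\delta_0$, we have $|J^i|\le C\sigma_\rho$ on $\{\sigma_\rho<\delta_0\}$. Under the assumptions of Theorem~\ref{thm:vK}b) we can take $V^1=V$. Then the $J^i$ are combinations of translates of $V$ and $\sigma_{r_1}^2$, so that $|J^i|\le C\sigma_\rho^2$.
\end{remark}

\subsection{Compactness}

From now on we fix $\tilde V$, $J^i$, $\rho\ge2$ and a small $\delta_0$ as above, and use Section~\ref{sec:prep} with the range $\rho$. For a deformation $y$ we write $\sigma_\ell=\sigma_\rho(\tau_\ell y)$, and we call $\ell$ \emph{regular} if $\sigma_\ell<\delta_0$. In that case \eqref{eq:slice}, applied to $\tau_\ell y$, defines $R_\ell$ and $s_\ell$. For a sequence $y_\eps$ we denote by $R_\eps$ and $s_\eps$ the functions with these values on the cell $\eps A(\ell+[0,1)^2)$. We write $\sum_U$ for the sum over the cells that meet $U$.

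\begin{lemma}\label{lem:neigh}
Suppose that $\ell$, $\ell+e_1$ and $\ell+e_2$ are regular, and let $\bar\sigma=\sigma_\ell+\sigma_{\ell+e_1}+\sigma_{\ell+e_2}$. Then
\[ |R_{\ell+e_i}-R_\ell|\le C\bar\sigma,\qquad|\cC s(\ell)|\le C\bar\sigma^2, \]
and $|\nabla\hat y_\eps-R_\ell I|\le C\sigma_\ell$ on the cell $\ell$.
\end{lemma}

\begin{proof}
The last estimate is immediate from \eqref{eq:slice}. Put $\hat R=R_\ell^TR_{\ell+e_i}$. On $P_\rho\cap(P_\rho+e_i)$ we have
\[ X+s_\ell=\hat R(X+\tau_i^{-1}s_{\ell+e_i})+c \]
with a constant $c$. Taking differences within the first sublattice gives $|\hat Ra_j-a_j|\le C\bar\sigma$ for $j=1,2$, and so $|\hat R-\Id|\le C\bar\sigma$. Hence $\hat R=\Id+\Omega+O(\bar\sigma^2)$ with $\Omega$ skew. Thus $s_\ell-\tau_i^{-1}s_{\ell+e_i}=\Omega X+c+O(\bar\sigma^2)$, and we apply $\pi^i$.
\end{proof}

Let $\zeta\colon\Z^2\to[0,1]$ have finite support, and suppose that all cells within distance one of $\supp\zeta$ are regular. By \eqref{eq:coercive} and summation by parts,
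\begin{equation}\label{eq:cacc}
 c_0\sum_\ell\zeta^2\sigma_\ell^2\le\sum_\ell\zeta^2V_\ell(y)+\sum_{\ell,i}|D_i(\zeta^2)(\ell)|\,|J^i_{\ell+e_i}(y)| .
\end{equation}

\begin{proposition}\label{prop:compK}
In the setting of Theorem~\ref{thm:K}, let $E_\eps(y_\eps)\le C$. After translations and along a subsequence, there are a finite set $\Sigma\subset\bar S$ and an isometric immersion $y\in W^{2,2}_{\rm loc}(S\setminus\Sigma;\R^3)$ such that the following holds for every $U\Subset S\setminus\Sigma$. For small $\eps$ all cells meeting $U$ are regular, $s_\eps/\eps$ is bounded in $L^2(U)$, $\hat y_\eps\to y$ uniformly on $U$, and $R_\eps\to(\nabla y,n)$ in $L^2(U)$.
\end{proposition}

\begin{proof}
By {\bf (R)} and \eqref{eq:chain} there are $\eta>0$ and $M$ such that $\ell$ is regular if $V_{\ell'}\le\eta$ on $\ell+B_M$. At most $C/\eta$ terms of $E_\eps$ exceed $\eta$. Along a subsequence, their positions $\eps A\ell'$ converge to a finite set $\Sigma$. So all cells near a given compact subset of $S\setminus\Sigma$ are eventually regular.

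Take $\zeta(\ell)=\varphi(\eps A\ell)$ with $\varphi\in C_c^\infty(S\setminus\Sigma;[0,1])$ equal to one near $\bar U$. We have $|J^i|\le C\sigma_\rho\le C$ and
\[ |D_i(\zeta^2)(\ell)|\le2|D_i\zeta(\ell)|\,\zeta(\ell+e_i)+|D_i\zeta(\ell)|^2 . \]
By Young's inequality and $V\ge0$, \eqref{eq:cacc} gives
\[ \sum_\ell\zeta^2\sigma_\ell^2\le CE_\eps(y_\eps)+C\sum_{\ell,i}|D_i\zeta(\ell)|^2\le C_U. \]
This is the bound on $s_\eps/\eps$.

Let $\hat R_\eps$ be the piecewise affine interpolation of $R_\ell$. By Lemma~\ref{lem:neigh} it is bounded in $W^{1,2}_{\rm loc}(S\setminus\Sigma)$. Also $\hat R_\eps-R_\eps$ and $\nabla\hat y_\eps-R_\eps I$ tend to zero in $L^2_{\rm loc}$. So along a subsequence $R_\eps\to R$ and $\nabla\hat y_\eps\to RI$ in $L^2_{\rm loc}$, with $R\in W^{1,2}_{\rm loc}(S\setminus\Sigma;\SO(3))$. The gradients $\nabla\hat y_\eps$ are locally uniformly bounded, and $S\setminus\Sigma$ is connected. The theorem of Arzelà and Ascoli completes the proof.
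\end{proof}

For Theorem~\ref{thm:vK}, let $S_*=S$ in case b), and let $S_*$ be an open disc containing $\bar S$ in case a). Fix $\varphi\in C_c^\infty(S_*)$ with $\int\varphi=1$, supported outside $\bar S$ in case a). We call a sequence \emph{normalized} if
\begin{equation}\label{eq:norm}
 \int\varphi\nabla\hat y_\eps=I+O(\eps),\qquad\int\varphi\skewo\nabla u_\eps=O(1),\qquad\int\varphi\,(u_\eps,v_\eps)=O(1).
\end{equation}
Clamped sequences are normalized. So are sequences for which $(u_\eps,v_\eps)$ converges in $L^2_{\rm loc}(S_*)$.

\begin{proposition}\label{prop:compvK}
In either case of Theorem~\ref{thm:vK}, let $y_\eps$ have energy at most $C\eps^2$. Then for $U\Subset S_*$ and small $\eps$, all cells meeting $U$ are regular and $s_\eps/\eps^2$ is bounded in $L^2(U)$. In case {\rm b)} the sequence can be normalized by rigid motions. A normalized sequence has a subsequence such that, locally in $S_*$,
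\[ u_\eps\wto u\text{ in }W^{1,2},\qquad v_\eps\to v\text{ in }W^{1,4},\qquad R_\eps\to\Id\text{ in }L^2, \]
with $v\in W^{2,2}_{\rm loc}(S_*)$, and
\begin{equation}\label{eq:metric}
 \eps^{-2}(\nabla\hat y_\eps^T\nabla\hat y_\eps-\Id)\wto2\sym\nabla u+\nabla v\otimes\nabla v\quad\text{in }L^2_{\rm loc}(S_*).
\end{equation}
\end{proposition}

\begin{proof}
In case a), all cells are regular by \eqref{eq:chain} if $\delta$ is small. Under {\bf (R)} the constraint holds automatically for small $\eps$, because each $V_\ell$ is at most $C\eps^2$. The null Lagrangian sums to zero, so
\begin{equation}\label{eq:clamped}
 E^{\rm cl}_\eps(y_\eps)=\sum_\ell\tilde V_\ell(y_\eps)\ge c_0\sum_\ell\sigma_\ell^2 .
\end{equation}
In case b), {\bf (R)} shows in the same way that all cells near a compact subset of $S$ are eventually regular. For $U\Subset U'\Subset S$, estimate \eqref{eq:cacc} and Remark~\ref{rmk:quadratic} give
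\[ \sum_U\sigma_\ell^2\le CE_\eps(y_\eps)+C\eps\sum_{U'}\sigma_\ell^2 . \]
We start from the trivial bound $C\eps^{-2}$ and apply this four times on nested sets. In both cases we arrive at
\begin{equation}\label{eq:smallstrain}
 \sum_U\sigma_\ell^2\le C_U\eps^2 ,
\end{equation}
which is the bound on $s_\eps/\eps^2$.

Let $U\Subset S_*$ be a connected Lipschitz domain containing $\supp\varphi$. By \eqref{eq:smallstrain}, $s_\eps/\eps$ is locally bounded in $L^\infty$ and tends to zero in $L^2$, hence in $L^4$. Lemma~\ref{lem:neigh} then yields
\[ \|\nabla\hat R_\eps\|_{L^2(U)}\le C\eps,\qquad\|\nabla\hat y_\eps-\hat R_\eps I\|_{L^4(U)}=o(\eps). \]
By Poincaré's inequality, $\int\varphi\nabla\hat y_\eps$ is within $O(\eps)$ of a linear isometry. In case b), its polar decomposition provides a rotation after which it is a symmetric $2\times2$ matrix. Together with a translation this gives \eqref{eq:norm}.

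For a normalized sequence, $(\hat R_\eps I-I)/\eps$ is bounded in $W^{1,2}(U)$. Therefore
\[ Z_\eps=\frac{\nabla\hat y_\eps-I}{\eps}=\begin{pmatrix}\eps\nabla u_\eps\\ \nabla v_\eps\end{pmatrix} \]
is precompact in $L^4(U)$, with limits in $W^{1,2}(U)$, and $R_\eps\to\Id$. The left-hand side of
\[ \eps^{-2}(\nabla\hat y_\eps^T\nabla\hat y_\eps-\Id)=2\sym\nabla u_\eps+Z_\eps^TZ_\eps \]
is bounded in $L^2(U)$ by Lemma~\ref{lem:neigh}. By Korn's inequality and \eqref{eq:norm}, $u_\eps$ is bounded in $W^{1,2}(U)$. Thus $Z_\eps\to e_3\otimes\nabla v$ in $L^4(U)$ along a subsequence, and \eqref{eq:metric} follows.
\end{proof}

In case a), $u$ and $v$ vanish outside $\bar S$. As $S$ is Lipschitz, $(u,v)\in W^{1,2}_0\times W_0^{2,2}$.

\subsection{Lower bounds}

One statement identifies the limiting strain in both regimes. We use it with $\eta_\eps=\eps$ and with $\eta_\eps=\eps^2$. Lattice functions are regarded as constant on cells.

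\begin{proposition}\label{prop:strain}
Let $U$ be bounded and open, and suppose that all cells meeting $U$ are regular. Assume that $\eta_\eps\to0$ and $s_\eps/\eta_\eps\wto\bar s$ in $L^2(U)$. Then $\bar s=\pi z^{G,K,q}$ with $G,K,q\in L^2(U)$, and
\begin{align}
 \eta_\eps^{-1}R_\eps^TD_iD_jy_\eps(\cdot,1)&\wto K[a_i,a_j]e_3&&\text{in }L^2(U),\label{eq:idK}\\
 \eta_\eps^{-1}(\nabla\hat y_\eps^T\nabla\hat y_\eps-\Id)&\to2G&&\text{in }\mathcal D'(U).\label{eq:idG}
\end{align}
If $F=\tilde V$, or $F=V\ge0$, and $Q_2$ is given by \eqref{eq:Q2}, then
\begin{equation}\label{eq:lsc}
 \liminf_{\eps\to0}\frac{\eps^2}{\eta_\eps^2}\sum_UF_\ell(y_\eps)\ge\frac12\int_UQ_2(G,K)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:neigh}, $\eta_\eps^{-1}\cC s_\eps$ is $O(\eta_\eps)$ in $L^1_{\rm loc}(U)$. Translation by $\eps a_i$ does not affect local weak limits, so $\hat\cC(0)\bar s=0$ almost everywhere. Lemmas~\ref{lem:hom} and \ref{lem:compat} give the form of $\bar s$, with $(G,K,q)$ depending linearly on $\bar s$.

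By \eqref{eq:slice}, $R_\ell^TD_iD_jy_\eps(\ell,1)=D_iD_js_\ell(0,1)$. So \eqref{eq:idK} follows from \eqref{eq:readoff}.

On the two triangles of a cell, $\nabla\hat y_\eps=R_\ell(I+L_\pm s_\ell)$ with fixed linear maps $L_\pm$. Hence
\[ \nabla\hat y_\eps^T\nabla\hat y_\eps-\Id=2\sym(I^TL_\pm s_\ell)+O(\sigma_\ell^2). \]
Both maps $z\mapsto\sym(I^TL_\pm z)$ vanish on $\cR$ and send $z^{G,K,q}$ to $G$. Since $s_\eps$ is constant on each cell, testing with a smooth function gives \eqref{eq:idG}.

Finally, let $\chi_\eps$ be the characteristic function of $\{|s_\eps|\le\eta_\eps^{1/2}\}$. It tends to one in measure, so $\chi_\eps s_\eps/\eta_\eps\wto\bar s$. Put $Q=F''(X)\ge0$. By \eqref{eq:taylor} and $F_\ell\ge0$,
\[ \frac{\eps^2}{\eta_\eps^2}\sum_UF_\ell(y_\eps)\ge\frac1{2|A|}\int_UQ\Big(\frac{\chi_\eps s_\eps}{\eta_\eps}\Big)\,dx-o(1). \]
Weak lower semicontinuity and $Q(\bar s)\ge|A|\,Q_2(G,K)$ give \eqref{eq:lsc}.
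\end{proof}

\begin{proof}[Proof of compactness and of the $\liminf$ inequality in Theorem~\ref{thm:K}]
We may pass to a subsequence along which the energies converge to a finite limit and Proposition~\ref{prop:compK} holds. Let $U\Subset S\setminus\Sigma$, and apply Proposition~\ref{prop:strain} with $\eta_\eps=\eps$ to a further subsequence.

The functions $\eps^{-1}D_iD_jy_\eps(\cdot,1)$ are second difference quotients of $\eps y_\eps(\cdot,1)$, so they converge to $\nabla^2y[a_i,a_j]$ in distributions. As $R_\eps\to(\nabla y,n)$ strongly, \eqref{eq:idK} shows that $K=\II$. In particular $\det K=0$, and \eqref{eq:lsc} with $F=V$ gives
\[ \lim E_\eps(y_\eps)\ge\frac12\int_UQ_{\rm b}(\II)\,dx\ge c\int_U|\nabla^2y|^2\,dx . \]
Now let $U$ exhaust $S\setminus\Sigma$. The gradient of $y$ is bounded and $\nabla^2y\in L^2(S\setminus\Sigma)$. Finite sets are removable for $W^{1,2}$, so $y\in W^{2,2}_{\rm iso}(S)$. Locally uniform convergence on $S\setminus\Sigma$ implies convergence in measure on $S$, which proves (i). Since $E_{\rm K}$ is translation invariant, (ii) follows as well.
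\end{proof}

\begin{proof}[Proof of the $\liminf$ inequality in Theorem~\ref{thm:vK}]
A convergent sequence is normalized. So we may assume that Proposition~\ref{prop:compvK} holds, and we apply Proposition~\ref{prop:strain} with $\eta_\eps=\eps^2$.

At the lattice points, $(y_\eps-X)(\cdot,1)=\eps u_\eps+v_\eps e_3$. Hence $\eps^{-2}D_iD_jy_\eps(\cdot,1)\to\nabla^2v[a_i,a_j]e_3$ in distributions. From \eqref{eq:idK}, \eqref{eq:idG} and \eqref{eq:metric} we obtain
\[ K=\nabla^2v,\qquad G=\sym\nabla u+\tfrac12\nabla v\otimes\nabla v . \]
In case a) we conclude by \eqref{eq:clamped} and \eqref{eq:lsc}, with $F=\tilde V$ and $U=S$.

In case b) we use $F=V$ and let $U$ exhaust $S$. Here $Q_2$ is positive definite, so $G,K\in L^2(S)$. Thus $v\in W^{2,2}(S)$ and $\nabla v\in L^4(S)$. Korn's inequality then gives $u\in W^{1,2}(S;\R^2)$.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of the $\limsup$ inequality in Theorem~\ref{thm:K}]
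Extend $y$ to a continuous map in $W^{2,2}(\R^2;\R^3)$. Fix $g,b_\alpha\in C_c^\infty(\R^2;\R^3)$ with $b_1=0$. Put $Y(\ell)=\eps^{-1}y(\eps A\ell)$, and define $H(\ell)\in\R^{3\times3}$ by $Ha_i=D_iY$ and $He_3=He_1\times He_2$. Let
\[ y_\eps(\ell,\alpha)=Y(\ell)+H(\ell)p_\alpha+g(\eps A\ell)+\eps b_\alpha(\eps A\ell). \]
Then $\hat y_\eps\to y$ locally uniformly in $S$. We write $E_\eps(y_\eps)=\int f_\eps$, where $f_\eps=V_\ell(y_\eps)/(\eps^2|A|)$ on the cells that contribute to $E_\eps$ and $f_\eps=0$ elsewhere.

\emph{Step 1: Domination.} Let $\ell\in\Lambda_\eps$. Let $B$ be a disc of radius $C\eps$ about $\eps A\ell$ that contains $\eps A(\ell+B_{\rho+1})$, and put $\omega_\ell=\|\nabla^2y\|_{L^2(B)}$. These numbers tend to zero uniformly in $\ell$.

Let $L$ be the mean of $\nabla y$ on $B$. By the inequalities of Poincaré and Sobolev, $\|\nabla y-L\|_{L^2(B)}\le C\eps\omega_\ell$, and $y$ differs on $B$ by at most $C\eps\omega_\ell$ from an affine map with gradient $L$. Since $|B\cap S|\ge c|B|$, there is $R\in\SO(3)$ with $|L-RI|\le C\omega_\ell$. Hence
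\[ Y(\ell+j)=RAj+c+O(\omega_\ell),\qquad H(\ell+j)=R+O(\omega_\ell)\qquad\text{for }j\in B_\rho . \]
It follows that $\sigma_\ell\le C(\omega_\ell+\eps)$. As $V'(X)=0$, for small $\eps$ we get
\[ 0\le f_\eps(x)\le C+C\eps^{-2}\int_{|\xi-x|<C\eps}|\nabla^2y(\xi)|^2\,d\xi . \]
The right-hand side converges in $L^1$ on bounded sets.

\emph{Step 2: Pointwise limit.} At almost every $x\in S$, the map $y$ has a second order Taylor expansion with remainder $o(|\cdot-x|^2)$. Indeed, the rescaled remainders tend to zero in $W^{2,2}$ at almost every point, and $W^{2,2}$ embeds into $C^0$. Fix such an $x$ at which $\nabla^2y=n\otimes K$ with $K=\II(x)$ and $\det K=0$. Let $R=(\nabla y,n)(x)$.

Let $\ell$ be the cell containing $x$, put $h=\eps A\ell-x=O(\eps)$, and let $R^\eps=R\exp\Omega(Kh)$. Below, $c$ denotes vectors independent of $(j,\alpha)$. For $j\in B_{\rho+1}$, Taylor's formula gives
\[ Y(\ell+j)=c+R\big(Aj+K[h,Aj]e_3+\tfrac\eps2K[Aj,Aj]e_3\big)+o(\eps), \]
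and so
\[ (R^\eps)^TY(\ell+j)=c+Aj+\tfrac\eps2K[Aj,Aj]e_3+o(\eps). \]
Define $w\in\R^2$ by $w\cdot a_i=\frac12K[a_i,a_i]$. Taking differences and then the cross product, we find
\[ (R^\eps)^TH(\ell+j)=\Id+\eps\,\Omega(KAj+w)+o(\eps),\qquad j\in B_\rho . \]
Next, \eqref{eq:modes} shows that
\[ \tfrac12K[Aj,Aj]e_3+\Omega(KAj)p_\alpha=z^{0,K,0}(j,\alpha)-z^{0,K,0}(0,\alpha). \]
The term with $g$ contributes $c+\eps R^T\nabla g(x)Aj+o(\eps)$, which we rewrite by \eqref{eq:affine}. Altogether, on $P_\rho$,
\[ (R^\eps)^T\tau_\ell y_\eps=c+X+\eps\big(z^{G,K,q}+\Omega X\big)+o(\eps). \]
Here $\Omega$ is skew and
\[ G=\sym(\nabla y^T\nabla g),\qquad q_\alpha=\hat q_\alpha+R^Tb_\alpha , \]
where $\hat q$ is a linear function of $K$ and $R^T\nabla g$ with $\hat q_1=0$. In particular, $\hat q\in L^2(S)$ does not depend on $b$.

By \eqref{eq:taylor}, $f_\eps(x)$ converges to $V''(X)[z^{G,K,q},z^{G,K,q}]/(2|A|)$. With Step 1 we conclude that
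\begin{equation}\label{eq:limit}
 \lim_{\eps\to0}E_\eps(y_\eps)=\frac1{2|A|}\int_SV''(X)[z^{G,\II,q},z^{G,\II,q}]\,dx .
\end{equation}

\emph{Step 3: Choice of the correctors.} By {\bf (B)}, $V''(X)$ is positive definite on the modes $z^{G,0,q}$. So for given $K$ the integrand in \eqref{eq:limit} has a unique minimizer $(G_*(K),q_*(K))$, which is linear in $K$. By Lemma~\ref{lem:dev} we can choose $g$ such that $G$ is arbitrarily close to $G_*(\II)$ in $L^2$. We then choose $b_\alpha$ close to $R(q_*(\II)-\hat q)_\alpha$ in $L^2$. The right-hand side of \eqref{eq:limit} is then arbitrarily close to $E_{\rm K}(y)$, and a diagonal argument gives (iii).
\end{proof}

\begin{proof}[Proof of the $\limsup$ inequality in Theorem~\ref{thm:vK}]
The functional $E_{\rm vK}$ is continuous on $W^{1,2}\times W^{2,2}$. By density we may assume that $u,v\in C_c^\infty(S)$ in case a), and that $u,v\in C_c^\infty(\R^2)$ in case b). Take $F=\tilde V$ and $F=V$, respectively.

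Put $G=\sym\nabla u+\frac12\nabla v\otimes\nabla v$ and $K=\nabla^2v$. Let $q$ be the minimizer in \eqref{eq:Q2}, which is linear in $(G,K)$. With $b_\alpha=q_\alpha-\frac12|\nabla v|^2(p_\alpha)_3e_3$, define
\[ y_\eps=X+\eps u(\eps X')+v(\eps X')e_3-\eps X_3\nabla v(\eps X')+\eps^2b_\alpha(\eps X'). \]
Then $(u_\eps,v_\eps)\to(u,v)$ locally uniformly. In case a), $y_\eps$ is clamped for small $\eps$ and the convergence is uniform.

We expand about $\eps A\ell$ and write $\Omega=\Omega(\nabla v)$. On $P_\rho$, uniformly in $\ell$,
\[ \tau_\ell y_\eps=c+(\Id+\eps\Omega+\eps^2\nabla u)X+\eps^2z^{0,K,b}+O(\eps^3). \]
Since $-\Omega^2=\nabla v\otimes\nabla v+|\nabla v|^2e_3\otimes e_3$, it follows that
\[ \exp(-\eps\Omega-\eps^2\skewo\nabla u)\,\tau_\ell y_\eps=c+X+\eps^2z^{G,K,q}+O(\eps^3). \]
In particular the constraint in $E_\eps^{\rm cl}$ is satisfied for small $\eps$. Moreover,
\[ F_\ell(y_\eps)=\tfrac12\eps^4|A|\,Q_2(G,K)(\eps A\ell)+o(\eps^4) \]
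uniformly in $\ell$. We sum over the $O(\eps^{-2})$ cells that contribute, using the identity in \eqref{eq:clamped} in case a). The rescaled energies converge to $E_{\rm vK}(u,v)$.
\end{proof}

\subsection{The honeycomb lattice}

\begin{proof}[Proof of Theorem~\ref{thm:graphene}]
Since $V\ge0=V(X)$, we have $V'(X)=0$ and $V''(X)\ge0$. Suppose that the Hessian of the two $W$-terms vanishes on all translates of a real or complex displacement $z$. By \eqref{eq:W}, $z$ is then an infinitesimal rigid motion on every star. Adjacent stars share two atoms, so the planar part $z'$ is a single planar infinitesimal rigid motion. The normal part $z_3$ is affine on each star, so at each atom it equals the mean of its values at the three neighbours.

\emph{Condition {\bf (P)}.} If $V''(X)[z,\bar z]=0$ for a Bloch wave $z$, the above applies. As $z$ is bounded, $z'$ is constant. As $|z_3|$ attains its maximum, $z_3$ is constant too. For $k\notin2\pi\Z^2$ this forces $z=0$.

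\emph{Condition {\bf (B)}.} Let $z=z^{G,K,q}$. Its planar part is rigid only if $G=0$ and $q_2'=0$. Because $\sum_id_i\otimes d_i=\frac32d^2\Id$, the mean of $z_3$ over the neighbours of an atom exceeds the value at that atom by
\begin{equation}\label{eq:pyramid}
 t_\pm=\tfrac14d^2\tr K\pm(q_2)_3 ,
\end{equation}
with the sign depending on the sublattice. So the Hessian of the $W$-terms vanishes on $z$ only if $G=0$, $q=0$ and $\tr K=0$. If also $\det K=0$, then $K=0$. This proves {\bf (B)} and the statement about Theorem~\ref{thm:vK}b).

\emph{Condition {\bf (R)}.} Suppose that it fails. Then there are $y_j$ with $V_\ell(y_j)\le1/j$ on $B_j$ and $\sigma_1(y_j)>\delta$. By \eqref{eq:W}, after translations a subsequence converges pointwise to a deformation $y$ with $\sigma_1(y)\ge\delta$, all of whose stars are congruent to the reference star.

Consider a hexagon of $y$, with unit edge vectors $\mathsf t_1,\dots,\mathsf t_6$ in cyclic order. Consecutive vectors make the angle $\pi/3$. Hence $\mathsf t_i\cdot\mathsf t_{i\pm2}\ge-\frac12$, and trivially $\mathsf t_i\cdot\mathsf t_{i+3}\ge-1$. The vectors sum to zero, so
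\[ 0=\mathsf t_i\cdot\sum_j\mathsf t_j=2+\mathsf t_i\cdot\mathsf t_{i+2}+\mathsf t_i\cdot\mathsf t_{i-2}+\mathsf t_i\cdot\mathsf t_{i+3}\ge0 . \]
Equality holds throughout, and the Gram matrix is that of a planar regular hexagon. (This is the equality case of Fenchel's theorem for polygons.) So $y$ is a rigid motion on each hexagon and on each star. A star shares three non-collinear atoms with each adjacent hexagon, so all these rigid motions coincide. This contradicts $\sigma_1(y)\ge\delta$.

\emph{The moduli.} Let $V^{\rm add}=0$. By reflection symmetry, $W''(\mathbf d)$ splits into a planar and a normal part. Normal variations $(t_1e_3,t_2e_3,t_3e_3)$ with $\sum t_i=0$ are infinitesimal rotations and lie in its kernel. So the normal part equals $c_\perp(\frac13\sum t_i)^2$, and $c_\perp>0$ by \eqref{eq:W}. By \eqref{eq:pyramid}, the normal part of $V''(X)$ on $z^{G,K,q}$ is $c_\perp(t_+^2+t_-^2)$. Its minimum over $(q_2)_3$ is $\frac18c_\perp d^4(\tr K)^2$. Dividing by $|A|$ gives the formula for $\kappa_{\rm b}$. For $\det\II=0$ we have $(\tr\II)^2=|\II|^2$.

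Finally, the star $(d_i+te_3)_i$ has
\[ l_i=d+O(t^2),\qquad\theta_i=\tfrac{2\pi}3-\sqrt3\,t^2/d^2+O(t^4). \]
The derivatives $\partial\hat W/\partial l_i$ vanish by minimality. Hence $c_\perp=-6\sqrt3\,d^{-2}\,\partial\hat W/\partial\theta_1$, that is, $\kappa_{\rm b}=-\frac12\,\partial\hat W/\partial\theta_1$.
\end{proof}

\end{document}
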